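\documentclass[reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\fluc}{\mathrm{fluc}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A sharp error bound for extended equipartition under a heat flow: strong and localised dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A mode of a resonator crossed by a heat flow fluctuates at the average of the local temperature, weighted by the energy it dissipates at each point. This extended equipartition is used with undamped mode shapes, and is justified in the limit of infinitely sharp resonances. We determine its accuracy at finite dissipation. For any linear reciprocal structure in local equilibrium, any observable and any frequency, the error is at most $\Delta T\,\eta^2/(1+\eta^2)$. Here $\Delta T$ is the temperature range and $\eta$ measures the dissipative coupling between modes. The bound is not perturbative, and a cantilever in torsion reaches it for every $\eta$. We then allow a cantilever to have arbitrary losses, including point-like ones. The usual weights can be wrong by a finite fraction of $\Delta T$, however high the quality factor $Q$. Weights built on the loss compliance remain accurate for mode $n$, in deflection and in torsion, to order $(n/Q)^2\Delta T$ up to a logarithmic factor. We also prove a second order bound, independent of the number of modes, for the total energy of a viscously damped mode.
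\end{abstract}

\maketitle

\section{Introduction}

The random motion of a mechanical object is both a limit and a tool. It sets the noise floor of force sensors and of gravitational wave detectors, and it turns any calibrated spring into a thermometer. In equilibrium, both roles are governed by the Fluctuation-Dissipation Theorem (FDT)~\cite{Callen}. In the form given by Levin~\cite{Levin}, the noise of an observable is proportional to the power dissipated when its conjugate force is applied.

Many resonators are not in equilibrium, if only because the laser that reads them also heats them. Geitner and co-workers~\cite{Geitner} observed that a strongly heated cantilever can keep its room temperature noise, and proposed an extended equipartition to explain it. Fontana, Pedurand and Bellon~\cite{Fontana2020} extended the observation to torsion, and derived the law for both families of modes from the spectral formula of Komori \emph{et al.}~\cite{Komori}. For a flexural mode of shape $\phi_n$ it reads
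\begin{equation}\label{eq:old}
T_n^\fluc\simeq\frac{\int_0^1 T(x)\,\varphi(x)k^0(x)\phi_n''(x)^2\,\d x}{\int_0^1 \varphi(x)k^0(x)\phi_n''(x)^2\,\d x},
\end{equation}
with $k^0$ the local stiffness and $\varphi$ the local loss angle. In torsion $\phi_n'$ replaces $\phi_n''$. Clamping losses are described by a Dirac mass in $\varphi$. The law has since been applied to a cryogenic cantilever with both clamping and distributed losses~\cite{Fontana2021}, tested against measured linewidths~\cite{Fontana2023}, and probed in other resonators~\cite{Shaniv}. An analogue for harmonic chains appears in ref.~\cite{Falasco}.

Eq.~\ref{eq:old} treats the modes as independent, whereas inhomogeneous damping couples them. This coupling is known to spoil modal expansions of equilibrium noise~\cite{Levin,Yamamoto,Schwarz}. Structural dynamics offers criteria for neglecting it~\cite{Hasselman}, and modal estimates of damping are known to degrade at large loss angle~\cite{Torvik}. For open quantum systems, error estimates exist at weak coupling~\cite{Pei}. A recent treatment of mechanical noise with several temperatures~\cite{Bonhomme} gives exact spectra source by source, and reduces them to modal form when one mode dominates. We know of no bound on the error of eq.~\ref{eq:old}.

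In this work we prove such a bound, with the best possible constant and at any damping strength. We show that eq.~\ref{eq:old} fails in the limit of a Dirac loss angle, and we give weights whose accuracy is uniform over all loss distributions.

We first define the model and the fluctuation temperature. We then state and derive the bound, apply it to the cantilever and to the energy of a mode, and discuss its scope. The appendices complete the proofs.

\section{Methods}\label{sec:methods}

We consider a linear, passive and reciprocal structure with displacement $u$, and an observable $\ip{f}{u}$ with $f$ real. The response to the force $fe^{-i\omega t}$ obeys
\begin{equation}\label{eq:eom}
(K-\omega^2M-iB^\dagger B)\,u=f .
\end{equation}
The stiffness $K$ and the mass $M$ are real, symmetric and positive, with discrete modes $K\phi_m=\omega_m^2M\phi_m$ normalised by $\ip{\phi_m}{M\phi_m}=1$. The real operator $B$ returns the local strain times the square root of the local loss modulus, and $BK^{-1/2}$ is bounded. For a beam of stiffness $k=k^0(1-i\varphi)$ in deflection, $Bu=\sqrt{\varphi k^0}\,u''$. A viscous drag adds one more component to $Bu$.

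Both $K$ and $B$ may depend on frequency and on the local temperature. We work at one frequency at a time, with the coefficients frozen at their values there.

The field $h=Bu$ belongs to an $L^2$ space, and $\omega|h(x)|^2/2$ is the density of dissipated power. Away from the eigenfrequencies, let
\begin{equation}
g=B(K-\omega^2M)^{-1}f,\quad X=B(K-\omega^2M)^{-1}B^\dagger .
\end{equation}
The real field $g$ is the value that $h$ would take if damping did not affect the motion, and we assume $g\neq0$. The bounded real symmetric operator $X$ is the reactance matrix of scattering theory~\cite{Wigner}. Applying $B(K-\omega^2M)^{-1}$ to eq.~\ref{eq:eom} gives
\begin{equation}\label{eq:master}
(1-iX)\,h=g .
\end{equation}

\subsection{Localised dissipation}

A cantilever on $0\le x\le1$ has a second description, which remains meaningful for point-like losses. Let $\sigma(x)$ be the bending moment or the torque. An element of the beam bends or twists by $\sigma\,\d C$, where $C=C'+iC''$ is the compliance. For an ordinary material $\d C=\d x/k$, so that
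\begin{equation}\label{eq:compliance}
\d C'=\frac{\d x}{k^0(1+\varphi^2)},\qquad \d C''=\frac{\varphi\,\d x}{k^0(1+\varphi^2)} .
\end{equation}
We allow $C'$ and $C''$ to be any finite positive measures, with $C'$ of full support. An atom of $C''$ is a lossy hinge.

For $y<x$, set $a(x,y)=x-y$ in deflection and $a(x,y)=1$ in torsion, with $a=0$ otherwise. Then $u(x)=\int a(x,y)\sigma(y)\,\d C(y)$. With $\mu$ the bounded positive density of mass or inertia, the balance of moments reads
\begin{equation}\label{eq:integral}
\sigma(x)=\sigma_f(x)+\omega^2\!\int N(x,y)\,\sigma(y)\,\d C(y).
\end{equation}
Here $\sigma_f$ is the static moment due to $f$, assumed bounded, and $N(x,y)=\int_0^1 a(z,x)a(z,y)\mu(z)\,\d z$.

Let $\sigma_m$ and $\omega_m$ be the modes of the beam of compliance $C'$, with $\int\sigma_m^2\,\d C'=1$ and increasing frequencies. We define
\begin{equation}
\begin{gathered}
\xi_m=\frac{\omega^2}{\omega_m^2-\omega^2},\qquad \varphi_m=\int\sigma_m^2\,\d C'',\\
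s_m=\int\sigma_f\sigma_m\,\d C' .
\end{gathered}
\end{equation}
To first order, $\varphi_m$ is the inverse quality factor of mode $m$. Appendix~\ref{app:modal} shows that eq.~\ref{eq:master} holds again, now in $L^2(C'')$, with $h=\sigma$ and
\begin{equation}\label{eq:dual}
g=\sigma_f+\sum_m\xi_ms_m\sigma_m,\qquad X=\sum_m\xi_m\,\sigma_m\otimes\sigma_m .
\end{equation}
We write $v\otimes w$ for the operator $v\ip{w}{\cdot}$. Since $\varphi k^0|u''|^2\d x=|\sigma|^2\d C''$, the two descriptions give the same dissipated power. They differ in the undamped system taken as reference.

\subsection{Thermal noise}

The temperature $T(x)$ is stationary and lies between $T^{\min}$ and $T^{\max}=T^{\min}+\Delta T$. As in ref.~\cite{Fontana2020}, each lossy element is in local equilibrium. The one-sided spectrum of the observable is then~\cite{Komori}
\begin{equation}\label{eq:psd}
\mathcal S(\omega)=\frac{2k_B}{\pi\omega}\ip{h}{Th},
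\end{equation}
where $T$ acts by multiplication. This is our only statistical hypothesis.

The FDT assigns to the same response a spectrum $\mathcal S_1=2k_B\|h\|^2/\pi\omega$ per kelvin. We compare the exact fluctuation temperature $\mathcal S/\mathcal S_1$ with its undamped estimate:
\begin{equation}
T^\fluc(\omega)=\frac{\ip{h}{Th}}{\|h\|^2},\qquad T^0(\omega)=\frac{\ip{g}{Tg}}{\|g\|^2}.
\end{equation}
An experiment integrates the spectrum over a band $I$ around a resonance, which yields $T_I^\fluc=\int_I\mathcal S\,\d\omega/\int_I\mathcal S_1\,\d\omega$.

\section{Results}

Let $P$ be the projector orthogonal to $g$. Our main result is that, in either description of section~\ref{sec:methods},
\begin{equation}\label{eq:main}
\bigl|T^\fluc(\omega)-T^0(\omega)\bigr|\le\Delta T\,\frac{\eta^2}{1+\eta^2},\qquad \eta=\|PX\| .
\end{equation}
No quantity is assumed small. For every value of $\eta$, a uniform cantilever in torsion gives equality (appendix~\ref{app:equality}).

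At an eigenfrequency $g$ and $X$ diverge, but $P$ removes the divergence. Eq.~\ref{eq:main} holds there by continuity, provided the mode is simple, damped and seen by the observable (appendix~\ref{app:modal}).

For a band, let a bar denote the average over $I$ with weight $\mathcal S_1$. Then $T_I^\fluc=\overline{T^\fluc}$, hence
\begin{equation}\label{eq:band}
\bigl|T_I^\fluc-\overline{T^0}\bigr|\le\Delta T\;\overline{\eta^2/(1+\eta^2)} .
\end{equation}

\subsection{Derivation of the bound}\label{sec:proof}

We scale $f$ so that $\|g\|=1$, and fix any $\eta'>\eta$.

\emph{Removing the resonant part.} For real $t$, let $X_t=X+t\,g\otimes g$. Then $(1-iX_t)h$ is a multiple of $g$, and it is nonzero because $1-iX_t$ is invertible. Replacing $X$ by $X_t$ therefore only rescales $h$, and changes neither $T^\fluc$ nor $PX$.

We can choose $t$ so that $\|X_t\|\le\eta'$. This is a case of Krein's extension theorem~\cite{Krein}, whose proof we recall. Along $g$ and its complement,
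\begin{equation}
X_t=\begin{pmatrix}z&y^\dagger\\ y&Z\end{pmatrix},\qquad yy^\dagger+Z^2\le\eta^2,
\end{equation}
where $z$ is free. It follows that $y^\dagger(\eta'^2-Z^2)^{-1}y\le1$. By Schur's criterion, the two conditions $\eta'\mp X_t\ge0$ are equivalent to
\begin{equation}
\eta'\mp z\ge y^\dagger(\eta'\mp Z)^{-1}y .
\end{equation}
The right-hand sides add up to $2\eta'y^\dagger(\eta'^2-Z^2)^{-1}y\le2\eta'$, so some $z$ satisfies both. From now on we assume $\|X\|\le\eta'$.

\emph{Using reciprocity.} Let $Y=(1+X^2)^{-1}$ and $c=1/(1+\eta'^2)$, so that $c\le Y\le1$. With the real vector $p=Yg$,
\begin{equation}
h=p+iXp,\qquad \rho\equiv\|h\|^2=\ip{g}{p}.
\end{equation}
The operator $\Theta=(T-T^{\min})/\Delta T$ is real symmetric, with $0\le\Theta\le1$. Since $p$ and $Xp$ are real, the cross terms cancel:
\begin{equation}
\ip{h}{\Theta h}=\ip{p}{\Theta p}+\ip{Xp}{\Theta Xp}\ge\ip{p}{\Theta p}.
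\end{equation}
We deduce
\begin{equation}\label{eq:trace}
\frac{T^0-T^\fluc}{\Delta T}\le\operatorname{tr}(\Theta E),\qquad E=g\otimes g-\frac{p\otimes p}{\rho}.
\end{equation}

\emph{Bounding one eigenvalue.} Set $\tau=\|p\|^2/\rho$. The nonzero eigenvalues of $E$ are roots of
\begin{equation}
D(\lambda)=\lambda^2-(1-\tau)\lambda-(\tau-\rho).
\end{equation}
The Cauchy-Schwarz inequality gives $\tau\ge\rho$, so the roots satisfy $\lambda_-\le0\le\lambda_+$. Therefore $\operatorname{tr}(\Theta E)\le\lambda_+$.

Next, $(1-Y)(Y-c)\ge0$ implies $\|p\|^2\le(1+c)\rho-c$, as in the Bhatia-Davis inequality~\cite{Bhatia}. Thus $\tau\le1+c-c/\rho$, and
\begin{equation}
D(1-c)=\rho-c\tau-c+c^2\ge\frac{(\rho-c)^2}{\rho}\ge0 .
\end{equation}
As $1-c>0\ge\lambda_-$, this forces $\lambda_+\le1-c$. The same argument with $1-\Theta$ bounds $T^\fluc-T^0$. Letting $\eta'\to\eta$ proves eq.~\ref{eq:main}.

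The second order rests on reciprocity. If $X$ is only Hermitian, as with gyroscopic forces, we still have $|\ip{g}{h}|\ge\rho$. The angle $\vartheta$ between $g$ and $h$ then obeys $\cos^2\vartheta\ge\rho\ge c$. The projectors on $g$ and $h$ differ by an operator of eigenvalues $\pm\sin\vartheta$, so the error is at most $\Delta T\,\eta/\sqrt{1+\eta^2}$.

This weaker bound is also attained. In two dimensions, a real antisymmetric $iX$ rotates $g$ by $\arctan\eta$. It suffices to take $\Theta=\mathrm{diag}(1,0)$, with $g$ and $h$ symmetric about the diagonal. Reciprocity thus squares the worst relative error.

\subsection{Weights built on the stiffness}\label{sec:old}

The observable of ref.~\cite{Fontana2020} is the modal coordinate, $f=M\phi_n$. In the description of eq.~\ref{eq:eom}, $g$ is then proportional to $B\phi_n$, and $T^0$ is exactly the right-hand side of eq.~\ref{eq:old}. The projector $P$ removes mode $n$ from $X$. If the loss angle never exceeds $\varphi^{\max}$, then $\|BK^{-1/2}\|^2\le\varphi^{\max}$, and
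\begin{equation}\label{eq:etastiff}
\eta\le\varphi^{\max}\sup_{m\ne n}\frac{\omega_m^2}{|\omega_m^2-\omega^2|}.
\end{equation}
With eq.~\ref{eq:main}, this establishes the extended equipartition with an explicit error, for a body of any shape.

Eq.~\ref{eq:etastiff} involves the largest local loss angle, which a high quality factor does not control. This restriction is real. Take $k^0=\mu=1$, a continuous $T(x)$, and
\begin{equation}
\varphi(x)=\Phi/\ell\ \text{ for } x<\ell,\qquad \varphi(x)=\varphi_b>0\ \text{ beyond}.
\end{equation}
As $\ell\to0$, the loss angle tends to a Dirac mass at the clamp plus a uniform background, the form used in ref.~\cite{Fontana2021}. Let $\sigma_n$ be the mode of the uniform beam, with $\int\sigma_n^2\,\d x=1$, and let $T_b=\int T\sigma_n^2\,\d x$. Eq.~\ref{eq:old} tends to
\begin{equation}\label{eq:wrong}
\frac{\Phi\,\sigma_n(0)^2\,T(0)+\varphi_bT_b}{\Phi\,\sigma_n(0)^2+\varphi_b},
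\end{equation}
which is close to $T(0)$ when $\varphi_b\ll\Phi$.

The exact limit is different. The compliance of the layer has modulus at most $\ell$, so $\d C$ converges in total variation to $\d x/(1-i\varphi_b)$. The limiting form of eq.~\ref{eq:integral} is invertible at every real frequency, hence $\sigma$ converges uniformly to its solution. That solution is proportional to $\sigma_n$, and
\begin{equation}
\lim_{\ell\to0}T^\fluc(\omega)=T_b .
\end{equation}
A layer whose loss angle diverges becomes rigid and stops dissipating.

For a linear profile in torsion,
\begin{equation}
T_b-T(0)=\Delta T\Bigl[\frac12-\frac{2}{(2n-1)^2\pi^2}\Bigr].
\end{equation}
With $\Delta T=700$~K and $\varphi_b\ll\Phi$, eq.~\ref{eq:wrong} is then too low by about $210$~K for the first mode, and by nearly $350$~K for the high ones. Both $\Phi$ and $\varphi_b$ can be as small as we wish, so this happens at arbitrarily high quality factor.

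\subsection{Weights built on the compliance}

We now use eq.~\ref{eq:dual}. The modal coordinate corresponds to $\sigma_f=\sigma_n$, so $g$ is proportional to $\sigma_n$ and $T^0$ equals
\begin{equation}\label{eq:new}
T_n=\frac{\int T(x)\,\sigma_n(x)^2\,\d C''(x)}{\int\sigma_n(x)^2\,\d C''(x)} .
\end{equation}
This is the dynamical counterpart of the rule for massless springs in series~\cite{Bonhomme}. It reduces to eq.~\ref{eq:old} when $\varphi\ll1$ everywhere. If $C$ is constant over the band $I$, then $\overline{T^0}=T_n$ in eq.~\ref{eq:band}.

Let $X_n$ be the sum in eq.~\ref{eq:dual} without the term $m=n$, so that $PX=PX_n$. For $\omega_{n-1}<\omega<\omega_{n+1}$, the terms $m>n$ form a positive operator and the terms $m<n$ a negative one. Bounding each by its trace gives
\begin{equation}\label{eq:etadata}
\eta\le\|X_n\|\le\max\Bigl\{\sum_{m<n}|\xi_m|\varphi_m,\ \sum_{m>n}\xi_m\varphi_m\Bigr\}.
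\end{equation}
This bound contains only the eigenfrequencies and the modal loss angles. It holds for any taper and any distribution of losses, however strong or localised.

Consider a uniform beam ($\d C'=\d x$, $\mu=1$) with arbitrary $C''$. Let $\bar\varphi=\sup_m\varphi_m$, and let $\bar\varphi_b$ be the same supremum with the atom at the clamp removed. Appendix~\ref{app:uniform} shows that at $\omega=\omega_n$, in both deflection and torsion,
\begin{equation}\label{eq:uniform}
\begin{gathered}
|T^\fluc-T_n|\le c_n^2\,\Delta T\,\min\{\bar\varphi^2,\ 16\,\bar\varphi\,\bar\varphi_b\},\\
c_n=\frac{2n-1}{4}\sum_{j=1}^{2n-1}\frac1j .
\end{gathered}
\end{equation}
The first term gives an error of order $(n\ln n/Q)^2\Delta T$ for large $n$, with $Q=1/\bar\varphi$. Appendix~\ref{app:equality} exhibits a beam with $\eta\ge(n-1)\pi\bar\varphi/4$ for which eq.~\ref{eq:main} is an equality. Only the logarithm and the prefactor could therefore be improved.

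The second term matters when clamping losses dominate. The excess $T_n-T(0)$ is then proportional to the distributed losses, and the error vanishes in the same proportion.

Other observables, such as the slope read by an optical lever, are covered too. If $s_n\ne0$, appendix~\ref{app:modal} gives $T^0(\omega_n)=T_n$ and
\begin{equation}\label{eq:probe}
\eta\le\|X_n\|+\frac{\omega^2}{\omega_n^2}\,\frac{\sqrt{\varphi_n}\,\|r\|}{|s_n|},
\end{equation}
where $r=\sigma_f-s_n\sigma_n+\sum_{m\ne n}\xi_ms_m\sigma_m$. Both terms are linear in the losses. The height of the peak thus measures $T_n$ to second order, except near a node of sensitivity, where $s_n$ vanishes. The area of the peak is given by eq.~\ref{eq:band}.

\subsection{Total energy of a mode}

Equipartition concerns energies, which involve all frequencies. These include the other resonances, where $\eta$ need not be small. For viscous damping the error nevertheless stays of second order.

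Consider finitely many coordinates obeying
\begin{equation}\label{eq:langevin}
\ddot q+\Gamma\dot q+Kq=F,\qquad \Gamma=\sum_j\Gamma_j .
\end{equation}
The matrices $\Gamma_j\ge0$ are real symmetric, and $F$ is a white noise of covariance $2k_B\sum_jT_j\Gamma_j$. We assume that every free motion decays. Define
\begin{equation}
T_n=\frac{\sum_jT_j\ip{\phi_n}{\Gamma_j\phi_n}}{\ip{\phi_n}{\Gamma\phi_n}},\qquad \epsilon=\frac{\|\Gamma\|}{d_n},
\end{equation}
where $d_n>0$ is the smaller of $2\omega_n$ and $\min_{m\ne n}|\omega_m-\omega_n|$. The mean energy $E_n$ of mode $n$ in the steady state satisfies
\begin{equation}\label{eq:energy}
|E_n/k_B-T_n|\le3\,\epsilon^2\,\Delta T .
\end{equation}
The constant does not depend on the number of modes or baths. The other modes may be degenerate, and mode $n$ may be far less damped than they are. Appendix~\ref{app:energy} gives the proof, and shows that the exponent is optimal.

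\section{Discussion}

The small parameter of the extended equipartition is $\eta$, which compares the damping of the neighbouring modes with their distance in frequency. The error is quadratic in $\eta$, and eq.~\ref{eq:main} gives its exact worst case. Choosing for $T$ the indicator of a region gives a purely mechanical statement: the undamped response predicts the share of power dissipated in that region to within $\eta^2/(1+\eta^2)$. The spectral bound also covers quantum noise, with $k_BT(x)$ replaced by the mean energy of a quantum oscillator at $T(x)$.

For the parameters of ref.~\cite{Fontana2020}, take $n\le8$ and $\Delta T=700$~K, and assume $\bar\varphi\le10^{-4}$. For a uniform beam $c_n<12.5$, and eq.~\ref{eq:uniform} bounds the error at resonance by $1.1$~mK. The interpretation given in refs.~\cite{Fontana2020,Fontana2021} therefore stands, provided their Dirac term is read as an atom of the loss compliance, or as a narrow zone in which $\varphi\ll1$. The distinction matters for glued or polymer joints. At a local loss angle of one, eq.~\ref{eq:old} already overestimates the weight of a thin joint, relative to the rest of the beam, by a factor of two.

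These results are theoretical, and they have limits. They assume linear dynamics and local equilibrium of local losses. They do not cover thermoelastic damping by heat conduction along the gradient, nor fluctuations exceeding $T^{\max}$~\cite{Conti}, which eq.~\ref{eq:psd} excludes. The quantity $\bar\varphi$ includes unmeasured modes and is evaluated at the working frequency. For a uniform beam damped only at the clamp, all the $\varphi_m$ are equal and one linewidth fixes it. Finally, the constants in eqs.~\ref{eq:uniform} and~\ref{eq:energy} are not optimised.

The equality case suggests an experiment. A hot damper placed on a node of the torque has no weight in eq.~\ref{eq:old} or eq.~\ref{eq:new}. It should nevertheless raise the temperature of the peak by $\Delta T\,\eta^2/(1+\eta^2)$, because the losses at the clamp fill in the node.

\appendix

\section{Modal expansion}\label{app:modal}

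\subsection{Compliance description}

The kernel $N$ is continuous, symmetric and positive, and $C'$ has full support. By Mercer's theorem,
\begin{equation}
N(x,y)=\sum_m\frac{\sigma_m(x)\sigma_m(y)}{\omega_m^2}
\end{equation}
uniformly on $[0,1]^2$. In particular $\sum_m\varphi_m/\omega_m^2$ is finite, so the series for $X$ converges in trace norm.

Let $t_m=\int\sigma_m\sigma\,\d C$. Eq.~\ref{eq:integral} becomes
\begin{equation}
\sigma=\sigma_f+\sum_m\frac{\omega^2}{\omega_m^2}\,t_m\sigma_m .
\end{equation}
Integrating against $\sigma_m\,\d C'$ gives
\begin{equation}
t_m-i\ip{\sigma_m}{\sigma}=s_m+\frac{\omega^2}{\omega_m^2}\,t_m,
\end{equation}
with the scalar product of $L^2(C'')$. Hence $\omega^2t_m/\omega_m^2=\xi_m(s_m+i\ip{\sigma_m}{\sigma})$. This is eq.~\ref{eq:master} with the quantities of eq.~\ref{eq:dual}.

\subsection{Limit at a resonance}

Near a simple eigenfrequency $\omega_n$, both descriptions take the form
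\begin{equation}
X=X_n+\frac{g_n\otimes g_n}{\delta},\qquad g=r+\frac{s}{\delta}\,g_n,
\end{equation}
with $X_n$ and $r$ regular.
\begin{itemize}
\item For the stiffness, $g_n=B\phi_n$, $\delta=\omega_n^2-\omega^2$ and $s=\ip{f}{\phi_n}$.
\item For the compliance, $g_n=\sigma_n$, $\delta=1/\xi_n$ and $s=s_n\omega_n^2/\omega^2$, with $r$ as in eq.~\ref{eq:probe}.
\end{itemize}
We assume $g_n\ne0$ and $s\ne0$. The direction of $g$ then tends to that of $g_n$, so $T^0$ tends to the modal average. From $Pg=0$ we get $Pg_n/\delta=-Pr/s$, and therefore
\begin{equation}
PX=P\Bigl(X_n-\frac{r\otimes g_n}{s}\Bigr).
\end{equation}
This is continuous at $\delta=0$, and implies eq.~\ref{eq:probe}.

With $S=(1-iX_n)^{-1}$, the solution of eq.~\ref{eq:master} is
\begin{equation}
h=S(r+\alpha g_n),\qquad \alpha=\frac{s+i\ip{g_n}{Sr}}{\delta-i\ip{g_n}{Sg_n}} .
\end{equation}
The denominator has imaginary part $-\|Sg_n\|^2\ne0$, so $h$ is continuous. At $\delta=0$ we have $\ip{g_n}{h}=is$, so $h\ne0$. Eq.~\ref{eq:main} therefore passes to the limit.

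\section{Explicit formulas for a uniform beam}\label{app:uniform}

We set $\nu_m=m-1/2$ and $\omega=\omega_n$.

\subsection{Torsion}

The modes are $\sigma_m=\sqrt2\cos(\omega_mx)$ with $\omega_m=\pi\nu_m$. Partial fractions give
\begin{align}
\sum_{m>n}\xi_m&=\sum_{j\ge1}\frac{\nu_n^2}{j(j+2\nu_n)}=\frac{\nu_n}{2}\sum_{j=1}^{2n-1}\frac1j=c_n,\\
\sum_{m<n}|\xi_m|&=\sum_{j=1}^{n-1}\frac{\nu_n^2}{j(2\nu_n-j)}=\frac{\nu_n}{2}\sum_{j=1}^{2n-2}\frac1j\le c_n .
\end{align}
Eq.~\ref{eq:etadata} then yields $\eta\le c_n\bar\varphi$.

All modes take the same value at the clamp, so $\sigma_m-\sigma_n$ vanishes there. Since $P\sigma_n=0$,
\begin{equation}
\|P\sigma_m\|\le\|\sigma_m-\sigma_n\|\le2\sqrt{\bar\varphi_b}.
\end{equation}
It follows that
\begin{equation}
\eta\le\sum_{m\ne n}|\xi_m|\,\|P\sigma_m\|\,\|\sigma_m\|\le4c_n\sqrt{\bar\varphi\,\bar\varphi_b}.
\end{equation}
Inserting these two bounds into eq.~\ref{eq:main} gives eq.~\ref{eq:uniform}.

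\subsection{Deflection}

Here $\omega_m=\alpha_m^2$, where $1+\cos\alpha_m\cosh\alpha_m=0$. The standard mode shapes~\cite{Butt} give $\sigma_m(0)=2$ for all $m$, with a suitable choice of signs.

Write $\alpha_m=\pi\nu_m+e_m$. We have $\alpha_1=1.875\ldots$, and $|\sin e_m|=1/\cosh\alpha_m$ decreases with $m$, so $|e_m|<0.31$. The ratio
\begin{equation}
\omega_m/\nu_m=\pi^2\nu_m+2\pi e_m+e_m^2/\nu_m
\end{equation}
is thus increasing, since its increments exceed $\pi^2-4\pi(0.31)-2(0.31)^2>0$.

Consequently $\omega_m/\omega_n$ lies farther from $1$ than $\nu_m/\nu_n$, on the same side. Each $|\xi_m|$ is smaller than in torsion, and both bounds on $\eta$ carry over.

\subsection{Case of equality}\label{app:equality}

Consider torsion with $n\ge2$. Let $C''$ consist of two atoms:
\begin{itemize}
\item a weight $\Lambda_0$ at the clamp $x_0=0$, at temperature $T^{\min}$;
\item a weight $\Lambda_1$ at the node $x_1=1/(2n-1)$ of $\sigma_n$, at temperature $T^{\max}$.
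\end{itemize}
Each atom is a dashpot in series with the beam. We use the orthonormal coordinates $h_j=\sqrt{\Lambda_j}\,\sigma(x_j)$. For the modal observable, $g\propto(1,0)$ and $T^0=T^{\min}$.

The kernel of $X$ is $\omega^2$ times the Green function of $-\partial_x^2-\omega^2$ with $\sigma'(0)=\sigma(1)=0$. For $x\le y$,
\begin{equation}
\mathcal G(x,y)=\omega\,\frac{\cos(\omega x)\,\sin[\omega(1-y)]}{\cos\omega}.
\end{equation}
As $\omega\to\omega_n$, l'H\^opital's rule gives
\begin{equation}
\mathcal G(0,x_1)\to-\omega_n(1-x_1)=-(n-1)\pi ,
\end{equation}
while $\mathcal G(x_1,x_1)=\cos(\omega x_1)\,\mathcal G(0,x_1)\to0$. The second row of $X$ therefore tends to $(-\eta,0)$, with
\begin{equation}
\eta=(n-1)\pi\sqrt{\Lambda_0\Lambda_1}.
\end{equation}
The second component of eq.~\ref{eq:master} reads $h_1=-i\eta h_0$, whence
\begin{equation}
T^\fluc(\omega_n)=T^{\min}+\Delta T\,\frac{\eta^2}{1+\eta^2}.
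\end{equation}
All values of $\eta$ are reached by varying $\Lambda_1$. For $\Lambda_0=\Lambda_1$ we have $\bar\varphi\le4\Lambda_0$, hence $\eta\ge(n-1)\pi\bar\varphi/4$.

\section{Energy under viscous damping}\label{app:energy}

\subsection{Steady state}

Write $\Gamma=b^\dagger b$, where $b$ stacks the blocks $\Gamma_j^{1/2}$, and let $T$ act as $T_j$ on block $j$. In the variables $(K^{1/2}q,\dot q)$, define
\begin{equation}
\mathcal B=(0\ \ b),\qquad i\Omega=\begin{pmatrix}0&K^{1/2}\\-K^{1/2}&0\end{pmatrix}.
\end{equation}
The Hermitian matrix $\Omega$ has eigenvalues $\pm\omega_m$ and unit eigenvectors $(\mp i\phi_m,\phi_m)/\sqrt2$. Their images under $\mathcal B$ are real. Let $e$ be the eigenvector of eigenvalue $\omega_n$.

The stationary covariance $k_B\Sigma$ solves a Lyapunov equation. With $L=\mathcal B^\dagger\mathcal B+i(\Omega-\omega_n)$, it reads
\begin{equation}\label{eq:lyap}
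\ip{Lv}{\Sigma w}+\ip{v}{\Sigma Lw}=2\ip{\mathcal Bv}{T\mathcal Bw}
\end{equation}
for all $v$ and $w$. The shift by $\omega_n$ cancels between the two terms. We have $E_n=k_B\ip{e}{\Sigma e}$.

The solution $\Sigma=2\int_0^\infty e^{-L^\dagger t}\mathcal B^\dagger T\mathcal Be^{-Lt}\,\d t$ is linear and positive in $T$, and equals $1$ for $T=1$. Hence $T^{\min}\le\Sigma\le T^{\max}$. Subtracting $(T^{\min}+T^{\max})/2$ from $T$, $\Sigma$ and $T_n$, we may assume $\|T\|,\|\Sigma\|\le\Delta T/2$. Eq.~\ref{eq:energy} is trivial for $\epsilon>0.6$, so we take $\epsilon\le0.6$.

\subsection{Proof of the bound}

Let $R$ be the inverse of $\Omega-\omega_n$ on the complement of $e$, with $Re=0$. Then $\|R\|\le1/d_n$. Define
\begin{equation}
X=\mathcal BR\mathcal B^\dagger,\qquad g=\mathcal Be,\qquad h=(1-iX)^{-1}g .
\end{equation}
The vector $g$ is real, and $X$ is real symmetric with $\|X\|\le\epsilon$. Section~\ref{sec:proof} applies and gives
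\begin{equation}\label{eq:stepA}
\bigl|\ip{h}{Th}/\|h\|^2-T_n\bigr|\le\epsilon^2\Delta T .
\end{equation}

Set $\psi=iR\mathcal B^\dagger h$ and $v=e+\psi$. Then $\mathcal Bv=h$ and $Lv=\lambda e$, with $\lambda=\ip{g}{h}$. Moreover $\operatorname{Re}\lambda=\|h\|^2$ and $|\lambda|\le\sqrt{1+\epsilon^2}\,\|h\|^2$. Eq.~\ref{eq:lyap} with $w=v$ yields
\begin{equation}\label{eq:stepB}
\Bigl|\ip{e}{\Sigma e}-\frac{\ip{h}{Th}}{\|h\|^2}\Bigr|\le\sqrt{1+\epsilon^2}\;|\ip{e}{\Sigma\psi}| .
\end{equation}

To bound the last factor, set
\begin{equation}
z=-i(1-iX)^{-1}\mathcal BR\psi,\qquad w=-iR(\psi-\mathcal B^\dagger z).
\end{equation}
Then $\mathcal Bw=z$ and $Lw=\psi+\ip{g}{z}e$. Eq.~\ref{eq:lyap} becomes
\begin{equation}\label{eq:stepC}
\begin{split}
\ip{e}{\Sigma\psi}={}&2\ip{h}{Tz}-\ip{\psi}{\Sigma\psi}\\
&-\bar\lambda\ip{e}{\Sigma w}-\ip{g}{z}\ip{v}{\Sigma e}.
\end{split}
\end{equation}
With $\gamma=\|\Gamma\|=\|\mathcal B\|^2$, the norms obey
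\begin{equation}
\begin{gathered}
\|h\|^2\le\|g\|^2\le\gamma/2,\qquad|\lambda|\le\|g\|^2,\\
\|\psi\|\le\sqrt\gamma\,\|g\|/d_n\le\epsilon/\sqrt2,\\
\|z\|\le\sqrt\gamma\,\|\psi\|/d_n,\qquad\|w\|\le(1+\epsilon)\|\psi\|/d_n .
\end{gathered}
\end{equation}
Taking the four terms of eq.~\ref{eq:stepC} in order,
\begin{equation}
|\ip{e}{\Sigma\psi}|\le\frac{\epsilon^2\Delta T}{2}\Bigl[1+\frac12+\frac{1+\epsilon}{2\sqrt2}+\frac{\sqrt{1+\epsilon^2/2}}{2}\Bigr].
\end{equation}
For $\epsilon\le0.6$ the bracket is below $2.7$, and $\sqrt{1+\epsilon^2}<1.2$. Adding eqs.~\ref{eq:stepA} and~\ref{eq:stepB} bounds the error by $2.62\,\epsilon^2\Delta T$, which proves eq.~\ref{eq:energy}.

\subsection{Optimality of the exponent}

Take two baths, at $T^{\min}$ and $T^{\max}$, and three modes with $\omega_{1,3}^2=\omega_2^2\mp\beta$. Let
\begin{equation}
b\phi_2=\sqrt{\gamma_2}\,(1,0),\qquad b\phi_{1,3}=\sqrt{\gamma_1/2}\,(1,\mp1).
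\end{equation}
For $n=2$, the second row of $X$ is $(\eta,0)$ with $\eta=\gamma_1\omega_2/\beta$. Eq.~\ref{eq:main} is then an equality, as in appendix~\ref{app:equality}.

Every term of eq.~\ref{eq:stepC} is $O(\|g\|^2)$, and vanishes as $\gamma_2\to0$. The error on $E_2/k_B$ thus tends to $\Delta T\,\eta^2/(1+\eta^2)$. In this limit $\|\Gamma\|\to\gamma_1$, and $\eta/\epsilon\to1/2$ when $\beta/\omega_2^2\to0$. The power $\epsilon^2$ in eq.~\ref{eq:energy} cannot be raised.

\begin{thebibliography}{99}

\bibitem{Callen} H.~B. Callen and T.~A. Welton, ``Irreversibility and generalized noise,'' Phys. Rev. \textbf{83}, 34 (1951).

\bibitem{Levin} Y.~Levin, ``Internal thermal noise in the LIGO test masses: A direct approach,'' Phys. Rev. D \textbf{57}, 659 (1998).

\bibitem{Geitner} M.~Geitner, F.~Aguilar Sandoval, E.~Bertin, and L.~Bellon, ``Low thermal fluctuations in a system heated out of equilibrium,'' Phys. Rev. E \textbf{95}, 032138 (2017).

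\bibitem{Fontana2020} A.~Fontana, R.~Pedurand, and L.~Bellon, ``Extended equipartition in a mechanical system subject to a heat flow: the case of localised dissipation,'' J. Stat. Mech. (2020) 073206, arXiv:2002.04488.

\bibitem{Komori} K.~Komori \emph{et al.}, ``Direct approach for the fluctuation-dissipation theorem under nonequilibrium steady-state conditions,'' Phys. Rev. D \textbf{97}, 102001 (2018).

\bibitem{Fontana2021} A.~Fontana, R.~Pedurand, V.~Dolique, G.~Hansali, and L.~Bellon, ``Thermal noise of a cryocooled silicon cantilever locally heated up to its melting point,'' Phys. Rev. E \textbf{103}, 062125 (2021), arXiv:2101.09003.

\bibitem{Fontana2023} A.~Fontana and L.~Bellon, ``Linking fluctuation and dissipation in spatially extended out-of-equilibrium systems,'' Phys. Rev. E \textbf{107}, 034118 (2023), arXiv:2208.08356.

\bibitem{Shaniv} R.~Shaniv, C.~Reetz, and C.~A. Regal, ``Direct measurement of a spatially varying thermal bath using Brownian motion,'' Phys. Rev. Research \textbf{5}, 043121 (2023), arXiv:2305.05616.

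\bibitem{Falasco} G.~Falasco, M.~Baiesi, L.~Molinaro, L.~Conti, and F.~Baldovin, ``Energy repartition for a harmonic chain with local reservoirs,'' Phys. Rev. E \textbf{92}, 022129 (2015).

\bibitem{Yamamoto} K.~Yamamoto, M.~Ando, K.~Kawabe, and K.~Tsubono, ``A theoretical approach to thermal noise caused by an inhomogeneously distributed loss,'' Phys. Rev. D \textbf{75}, 082002 (2007), arXiv:gr-qc/0612044.

\bibitem{Schwarz} C.~Schwarz \emph{et al.}, ``Deviation from the normal mode expansion in a coupled graphene-nanomechanical system,'' Phys. Rev. Applied \textbf{6}, 064021 (2016).

\bibitem{Hasselman} T.~K. Hasselman, ``Modal coupling in lightly damped structures,'' AIAA J. \textbf{14}, 1627 (1976).

\bibitem{Torvik} P.~J. Torvik and B.~Runyon, ``Modifications to the method of modal strain energy for improved estimates of loss factors for damped structures,'' Shock Vib. \textbf{14}, 339 (2007).

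\bibitem{Pei} J.-H. Pei and J.-F. Chen, ``A nonsecular quantum master equation with detailed balance and second-order error bound,'' arXiv:2611.24911 (2026).

\bibitem{Bonhomme} V.~Bonhomme and M.~Evans, ``A source-based decomposition of thermal noise for mechanical system design,'' arXiv:2611.31628 (2026).

\bibitem{Wigner} E.~P. Wigner and L.~Eisenbud, ``Higher angular momenta and long range interaction in resonance reactions,'' Phys. Rev. \textbf{72}, 29 (1947).

\bibitem{Krein} M.~G. Krein, ``The theory of self-adjoint extensions of semi-bounded Hermitian transformations and its applications. I,'' Mat. Sbornik \textbf{20}, 431 (1947).

\bibitem{Bhatia} R.~Bhatia and C.~Davis, ``A better bound on the variance,'' Amer. Math. Monthly \textbf{107}, 353 (2000).

\bibitem{Conti} L.~Conti \emph{et al.}, ``Effects of breaking vibrational energy equipartition on measurements of temperature in macroscopic oscillators subject to heat flux,'' J. Stat. Mech. (2013) P12003.

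\bibitem{Butt} H.-J. Butt and M.~Jaschke, ``Calculation of thermal noise in atomic force microscopy,'' Nanotechnology \textbf{6}, 1 (1995).

\end{thebibliography}

\end{document}
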